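\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{thm}
\setlist[enumerate]{label=(\thethm.\arabic*), itemsep=.5ex}

\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\frh}{\mathfrak h}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\newcommand{\Yr}{Y_{\mathrm{reg}}}
\newcommand{\KE}{\omega_{\mathrm{KE}}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm d}
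\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title[Slope zero tensors and curvature]{Slope zero tensors, curvature and quotients of tube domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graf and Patel showed that a projective klt variety with ample canonical divisor carries a slope zero tensor exactly when it is a quotient of a bounded symmetric domain of tube type by a lattice acting freely in codimension one.
We give a short proof.
The curvature of the K\"ahler--Einstein metric turns out to be the inverse Hessian of the logarithm of the tensor.
The metric is therefore locally symmetric, and its developing map extends across the singularities.
We also reprove the other results of their paper.
Their characterization of domains without ball factors fails as stated in one direction; we give a counterexample and prove a corrected version.
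\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $X$ is a normal complex projective variety of dimension $n \ge 1$ with klt singularities and $K_X$ ample.
We say that $X$ is \emph{uniformized by} a bounded symmetric domain $\cD$ if $X \cong \cD/\Gamma$ for a discrete cocompact group $\Gamma \subset \Aut(\cD)$ that acts freely in codimension one.
For smooth $X$, two kinds of criteria for this are known.
\begin{itemize}
\item Simpson~\cite{Sim88} asks for a uniformizing variation of Hodge structure (uVHS).
\item Catanese and Di Scala~\cite{CD13, CD14} ask for a holomorphic tensor of a suitable type.
\end{itemize}
Graf and Patel~\cite{GP25b} related the two and extended the second to klt varieties.
The purpose of this note is to prove their results by a shorter route.
The tensors in the following statements are defined in Definitions~\ref{def tensors} and~\ref{def mok}.

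\begin{thm}[{\cite[Thm.~1.2]{GP25b}}] \label{main tube}
The following are equivalent:
\begin{enumerate}
\item\label{tube.1} $X$ is uniformized by a bounded symmetric domain of tube type.
\item\label{tube.2} $X$ carries a slope zero tensor.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Thm.~1.1]{GP25b}}] \label{main semi}
The following are equivalent:
\begin{enumerate}
\item\label{semi.1} $X$ is uniformized by a bounded symmetric domain of tube type, each of whose irreducible factors has dimension divisible by its rank.
\item\label{semi.2} $X$ carries a semispecial tensor.
\end{enumerate}
\end{thm}

\begin{thm}[cf.~{\cite[Thms.~1.3 and~1.4]{GP25b}}] \label{main mok}
The following are equivalent:
\begin{enumerate}
\item\label{mok.1} $X$ is uniformized by a bounded symmetric domain none of whose irreducible factors is a ball of dimension $\ge 2$.
\item\label{mok.2} $\Xr$ carries a uVHS for a Hodge group of Hermitian type whose Lie algebra has no factor $\mathfrak{su}(p,1)$ with $p \ge 2$.
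\item\label{mok.3} $X$ carries a Mok tensor.
\end{enumerate}
\end{thm}

Theorem~\ref{main mok} differs from the statement in~\cite{GP25b} in one respect.
There, following~\cite{CD14}, certain projective varieties attached to the tensor are required to be smooth.
We only require that they are not cones.
So our implication from the tensor to uniformization contains theirs.
With the smoothness requirement the converse is false, already for manifolds covered by the domain of $3 \times 3$ matrices (Example~\ref{counterexample}).

\subsection*{Compactness of the holonomy group}

The next result is the main technical tool of~\cite{GP25b}.
We do not use it, but it has a quick proof, given in Section~\ref{sec hol}.

\begin{thm}[{\cite[Thm.~1.5]{GP25b}}] \label{main hol}
The K\"ahler--Einstein metric on $\Xr$ has compact holonomy group.
This group becomes connected on a suitable finite quasi-\'etale Galois cover of $X$.
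\end{thm}

\subsection*{Sketch of proof}

We obtain Theorem~\ref{main tube} in three steps.
\begin{enumerate}[label=(\arabic*)]
\item A slope zero tensor is parallel by the Bochner principle, so the curvature $R$ annihilates it.
Regard the tensor as a polynomial of degree $mn$ on a tangent space, and let $\ell$ be $1/m$ times its logarithm.
One differentiation gives
\[ \dd^2\ell_v \big( z, R(v, \bar w)v \big) = \la z, w \ra. \]
This determines $R$, which is therefore parallel.
It also shows that $w \mapsto R(v, \bar w)v$ is bijective for general $v$, which characterizes tube type.
\item On the universal cover of a maximally quasi-\'etale cover of $X$, the developing map is single-valued.
It extends over the singular points by normality, and the extension is an isomorphism onto $\cD$.
\item Conversely, the determinant of $w \mapsto R(v, \bar w)v$ is a slope zero tensor.
\end{enumerate}

\subsection*{Relation to earlier work}

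We quote two results about klt varieties: the Bochner principle for the singular K\"ahler--Einstein metric, and the existence of maximally quasi-\'etale covers.
The proof in~\cite{GP25b} rests on both as well.
In addition it uses the de Rham decomposition, Berger's theorem, the analysis of invariant polynomials in~\cite{CD13}, Theorem~\ref{main hol}, the classification of Hermitian symmetric spaces, Simpson's uniformization theorem and the Lipman--Zariski conjecture for klt spaces.
None of these enters our proof of Theorems~\ref{main tube} and~\ref{main semi}.
For Theorem~\ref{main mok} we keep de Rham and Berger--Simons, and argue with invariant cones as in~\cite{CD14}.
Orbifold versions are due to Catanese~\cite{Cat24} and Catanese--Franciosi~\cite{CF26}; in the klt case the latter paper relies on~\cite{GP25b}.

In a Jordan algebra, the relation between the quadratic representation and the Hessian of $\log\det$ is classical and goes back to Koecher, see~\cite[Ch.~II--III]{FK94}.
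The point of step~(1), which we have not found in the literature, is that this relation holds for the curvature before the metric is known to be symmetric.
Developing maps are extended over singular points in~\cite{CF26}, using a complete orbifold metric.
Iwai~\cite{Iwa26} uses them for Bochner-flat metrics on klt spaces, after proving smoothness of a cover by harmonic bundles and the Lipman--Zariski theorem.
Our use of Malcev's theorem in step~(2) is taken from~\cite{GKP16}.

\section{Preliminaries}

\subsection{Tensors on klt varieties}

An open subset is \emph{big} if its complement is analytic of codimension at least two.
By normality and GAGA, holomorphic tensors on $\Xr$ are the same as sections of the corresponding reflexive sheaves on $X$.

\begin{dfn} \label{def tensors}
A \emph{slope zero tensor} is a nonzero section of $\Sym^{mn}(\Omega^1)(-mK)$ over $\Xr$, for some $m \ge 1$.
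A \emph{semispecial tensor} is a nonzero section of $\Sym^n(\Omega^1)(-K) \otimes \eta$ over $\Xr$, where $\eta$ is a reflexive sheaf of rank one on $X$ with $\eta^{[2]} \cong \cO_X$.
\end{dfn}

\begin{thm}[{\cite[Thm.~7.8]{EGZ09}, \cite[Thm.~B]{GP25a}}] \label{bochner}
The singular K\"ahler--Einstein metric of $X$ restricts to a K\"ahler metric $\KE$ on $\Xr$ with $\Ric \KE = -\KE$.
Every holomorphic section of $\cT^{\otimes p} \otimes (\Omega^1)^{\otimes p}$ over $\Xr$ is parallel for $\KE$.
\end{thm}

This applies to slope zero tensors, with $p = mn$.

\begin{thm}[{\cite[Thm.~1.5]{GKP16}}] \label{gkp}
There is a finite quasi-\'etale Galois cover $Y \to X$, with $Y$ normal, such that $\pi_1(\Yr) \to \pi_1(Y)$ induces an isomorphism of profinite completions.
\end{thm}

\subsection{Curvature and Hermitian symmetric spaces}

\begin{setup} \label{setup}
Let $(M, \omega)$ be a connected K\"ahler manifold of dimension $n$ with $\Ric \omega = -\omega$ and curvature $R$.
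Let $V = T_xM$ be a holomorphic tangent space, with Hermitian product $\la \cdot, \cdot \ra$.
For $u, w, z \in V$ put
\[ \{u, w, z\} = L(u, w)z = -R(u, \bar w)z. \]
This is linear in $u, z$ and antilinear in $w$.
The K\"ahler symmetries and the Einstein condition read
\begin{equation} \label{sym}
\{u, w, z\} = \{z, w, u\}, \qquad L(u, w)^* = L(w, u), \qquad \tr L(u, w) = \la u, w \ra.
\end{equation}
Put $Q(v)w = \{v, w, v\}$.
Identifying $w$ with $\la \cdot, w \ra$, we regard $Q(v)$ as a linear map $V^* \to V$.
Then
\[ \Delta(v) = \det Q(v) \in (\det V)^{\otimes 2} \]
is homogeneous of degree $2n$ in $v$, so $\Delta$ is a smooth section of $\Sym^{2n}(\Omega^1_M)(-2K_M)$.
If $\nabla R = 0$, then $\Delta$ is parallel, and in particular holomorphic.
\end{setup}

We realize each bounded symmetric domain $\cD$ as a bounded convex domain around $0 \in \C^n$.
Its Bergman metric $\omega_\cD$ is normalized by $\Ric \omega_\cD = -\omega_\cD$.
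We say that a K\"ahler manifold is \emph{modelled on $\cD$} if it is locally holomorphically isometric to $(\cD, \omega_\cD)$.

\begin{fct}[{\cite[Ch.~IV and~VIII]{Hel78}}] \label{cartan}
In Setup~\ref{setup}, $\nabla R = 0$ if and only if $M$ is modelled on some bounded symmetric domain $\cD$.
The group $\Aut(\cD)$ is linear and preserves $\omega_\cD$.
Every holomorphic isometry between connected open subsets of $\cD$ extends to a unique automorphism.
\end{fct}

On $T_0\cD$, the product $\{u, w, z\}$ is the usual Jordan triple product.
For a product of domains it is the direct sum of the triple products of the factors, and $\Delta$ is the product of their $\Delta$'s.

\begin{fct}[{\cite[\S\S2--5 and~10]{Loo77}, \cite[Prop.~III.4.2]{FK94}}] \label{jordan}
Let $\cD$ be irreducible, of dimension $n$ and rank $r$.
The connected isotropy group $K$ of $0$ acts irreducibly on $V = T_0\cD$.
There are linearly independent $e_1, \dots, e_r \in V$ such that:
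\begin{enumerate}
\item\label{j.1} Each $v \in V$ equals $k \sum \lambda_i e_i$ for some $k \in K$ and $\lambda_1 \ge \dots \ge \lambda_r \ge 0$.
We have $L(e_i, e_j) = 0$ for $i \ne j$, and $\sum c_i L(e_i, e_i)$ is positive definite if all $c_i > 0$.
\item\label{j.2} $\cD$ is of tube type if and only if $\Delta \ne 0$.
In this case $2n/r$ is an integer and $\Delta$ is a constant multiple of $N^{2n/r}$, for a polynomial $N$ with $N(\sum \lambda_i e_i) = \lambda_1 \cdots \lambda_r$.
\end{enumerate}
\end{fct}

Finally we recall a definition from~\cite[\S\S8--9]{Sim88}.
Let $G_0$ be a Hodge group of Hermitian type, with associated domain $\cD = G_0/K_0$.
A \emph{uVHS} for $G_0$ on $M$ consists of a holomorphic principal $(K_0)_\C$-bundle $P$, a holomorphic isomorphism $\theta$ from $\cT_M$ to the associated bundle with fibre $T_0\cD$, and a smooth reduction $P_0 \subset P$ to $K_0$.
One requires that the connection $d + \theta + \bar\theta$ on $P_0 \times_{K_0} G_0$ be flat, where $d$ is the Chern connection of $P_0$.

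\section{The curvature tensor}

In Setup~\ref{setup}, let $\psi \ne 0$ be a parallel section of $\Sym^{mn}(\Omega^1_M)(-mK_M)$.
After a choice of basis of $\det V$, its value $\psi_x$ becomes a nonzero polynomial $f$ on $V$.
Put $\ell = \frac1m \log f$.
The derivatives of $\ell$ are well defined on $\{f \ne 0\}$ and do not depend on the basis.

\begin{lem} \label{hessian}
If $f(v) \ne 0$, then for all $u, w, z \in V$ we have
\begin{align}
\dd\ell_v \big( \{u, w, v\} \big) & = \la u, w \ra, \label{first} \\
\dd^2\ell_v \big( z, \{v, w, v\} \big) & = -\la z, w \ra. \label{second}
\end{align}
\end{lem}

\begin{proof}
An endomorphism $A$ of $V$ acts on $\Sym^{mn}V^* \otimes (\det V)^{\otimes m}$ by
\[ (A \cdot f)(v) = m \tr(A) f(v) - \dd f_v(Av). \]
As $\psi$ is parallel, it is annihilated by the curvature endomorphism $A = L(u, w)$, whose trace is $\la u, w \ra$.
This is~\eqref{first}.
Differentiating~\eqref{first} with respect to $v$ in the direction $z$ gives
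\[ \dd^2\ell_v \big( z, \{u, w, v\} \big) = -\dd\ell_v \big( \{u, w, z\} \big). \]
Now put $u = v$.
By~\eqref{sym} and~\eqref{first}, the right-hand side becomes $-\dd\ell_v(\{z, w, v\}) = -\la z, w \ra$.
\end{proof}

\begin{prp} \label{symmetric}
In this situation, $M$ is modelled on a bounded symmetric domain of tube type, and $f^2$ is a constant multiple of $\Delta^m$.
\end{prp}

\begin{proof}
Let $f(v) \ne 0$.
By~\eqref{second}, both $\dd^2\ell_v$ and $Q(v)$ are nondegenerate, and $\{v, w, v\}$ is the only vector $q$ with $\dd^2\ell_v(\cdot, q) = -\la \cdot, w \ra$.
Parallel transport $\tau$ along any path preserves the Hermitian product and $\psi$, hence also $\dd^2\ell$.
Therefore
\[ \tau \{v, w, v\} = \{\tau v, \tau w, \tau v\} \]
whenever $f(v) \ne 0$, and by continuity for all $v$.
Polarizing in $v$, we see that $\tau$ preserves $R$.
Thus $\nabla R = 0$, and $M$ is modelled on some $\cD$ by Fact~\ref{cartan}.
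Since $\Delta(v) \ne 0$, this domain is of tube type by~\ref{j.2}.

Now $\Delta$ is itself a nonzero parallel tensor, so~\eqref{first} also holds for $\ell' = \frac12 \log \Delta$.
Taking $u = v$, we find that $\dd\ell_v$ and $\dd\ell'_v$ agree on the image of $Q(v)$, which is $V$.
So $f^2/\Delta^m$ is constant.
\end{proof}

\section{Local isometries and uniformization}

The next lemma is a known form of purity of ramification, cf.~\cite{Stacks}.
We include a proof by the Taylor series method of Zariski and Nagata, cf.~\cite{Lip65}.

\begin{lem} \label{purity}
Let $Z$ be a normal complex space and $F \colon Z \to \C^n$ a holomorphic map which is locally biholomorphic on a big open subset $Z^\circ$.
Then $Z$ is smooth and $F$ is locally biholomorphic everywhere.
\end{lem}

\begin{proof}
Let $y \in Z$.
We may assume $F(y) = 0$.
On $Z^\circ$ the components $F_i$ are local coordinates, so we have commuting operators $\partial_i = \partial/\partial F_i$.
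Holomorphic functions on a normal space extend across analytic sets of codimension two.
Hence the $\partial_i$ act as derivations on $\cO_{Z,y}$.
By the Leibniz rule,
\[ g \longmapsto \sum_\alpha (\partial^\alpha g)(y) \, \frac{t^\alpha}{\alpha!} \]
is a local homomorphism $\cO_{Z,y} \to \C[[t_1, \dots, t_n]]$.
It sends $F_i$ to $t_i$, so it induces a surjection from the completion $\widehat\cO_{Z,y}$.
By normality this completion is a domain of dimension $n$, so the surjection is an isomorphism.
Thus $\cO_{Z,y}$ is regular, with parameters $F_1, \dots, F_n$.
\end{proof}

\begin{prp} \label{unif}
For a bounded symmetric domain $\cD$, the following are equivalent:
\begin{enumerate}
\item\label{u.1} $X$ is uniformized by $\cD$.
\item\label{u.2} $\Xr$ has a K\"ahler metric $\omega$ modelled on $\cD$.
\item\label{u.3} $\Xr$ carries a uVHS for a Hodge group with associated domain $\cD$.
\end{enumerate}
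\end{prp}

\begin{proof}
``\ref{u.1} $\Rightarrow$ \ref{u.2}'':
By Lemma~\ref{purity}, the map $\cD \to X$ is locally biholomorphic over $\Xr$.
So $\omega_\cD$ descends.

``\ref{u.2} $\Rightarrow$ \ref{u.1}'':
Let $Y \to X = Y/G$ be the cover from Theorem~\ref{gkp}, and let $Y^\circ$ be the preimage of $\Xr$.
This is a big open subset of $Y$, and it is \'etale over $\Xr$ by Lemma~\ref{purity}.
In particular $\pi_1(Y^\circ) = \pi_1(\Yr)$.
By Fact~\ref{cartan}, a local isometry from $Y^\circ$ to $\cD$ can be continued along every path.
We obtain the developing map, a holomorphic local isometry from the universal cover of $Y^\circ$ to $\cD$, with monodromy $\rho \colon \pi_1(Y^\circ) \to \Aut(\cD)$.

The image of $\rho$ is a finitely generated linear group, so it is residually finite by Malcev's theorem.
By the choice of $Y$, the kernel of $\pi_1(Y^\circ) \to \pi_1(Y)$ lies in every subgroup of finite index.
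Hence $\rho$ is trivial on this kernel.
Let $p \colon \wt Y \to Y$ be the universal cover.
As $\wt Y$ is normal, $p^{-1}(Y^\circ)$ is connected, and it is the cover of $Y^\circ$ belonging to that kernel.
So the developing map descends to
\[ F \colon p^{-1}(Y^\circ) \longrightarrow \cD \subset \C^n. \]

By normality, $F$ extends to a holomorphic map $\wt Y \to \C^n$.
By Lemma~\ref{purity}, $\wt Y$ is smooth and $F$ is locally biholomorphic.
The image of $F$ is then open and contained in $\overline\cD$, so it lies in the convex domain $\cD$.
The K\"ahler metric $F^*\omega_\cD$ agrees with the pullback of $\omega$ on a dense set.
It therefore descends to the compact manifold $Y$, and so it is complete.
A local isometry from a complete manifold to a connected one is a covering.
Since $\cD$ is simply connected, $F \colon \wt Y \to \cD$ is an isomorphism.

Let $\Gamma \subset \Aut(\wt Y) = \Aut(\cD)$ consist of all lifts of elements of $G$.
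It contains $\pi_1(Y)$ with finite index, so it acts properly discontinuously.
The quotient is $Y/G = X$, and the action is free on the big open set $p^{-1}(Y^\circ)$.

``\ref{u.2} $\Leftrightarrow$ \ref{u.3}'':
This is a local translation, as in~\cite[\S9]{Sim88}.
Given a uVHS, a local flat trivialization of $P_0 \times_{K_0} G_0$ turns the reduction $P_0$ into a map to $G_0/K_0 = \cD$.
Its differential is $\theta$, so it is locally biholomorphic.
Two such maps differ locally by an element of $G_0$, so the pullbacks of $\omega_\cD$ glue.
Conversely, for $G_0 = \Aut(\cD)$, the $K_0$-bundle $G_0 \to \cD$ with its Maurer--Cartan form is a $G_0$-equivariant uVHS on $\cD$.
Its pullbacks under the local isometries from $\Xr$ to $\cD$ glue by Fact~\ref{cartan}.
\end{proof}

\section{Proof of Theorems~\ref{main tube} and~\ref{main semi}}

\begin{proof}[Proof of Theorem~\ref{main tube}]
``\ref{tube.2} $\Rightarrow$ \ref{tube.1}'':
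The tensor is parallel by Theorem~\ref{bochner}.
By Proposition~\ref{symmetric}, $(\Xr, \KE)$ is modelled on a domain of tube type.
By Proposition~\ref{unif}, this domain uniformizes $X$.

``\ref{tube.1} $\Rightarrow$ \ref{tube.2}'':
By Proposition~\ref{unif}, $\Xr$ has a metric modelled on a domain of tube type.
Its tensor $\Delta$ is holomorphic, and nonzero by~\ref{j.2}.
So $\Delta$ is a slope zero tensor with $m = 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main semi}]
Consider a domain of tube type whose irreducible factors have dimensions $n_j$ and ranks $r_j$.
By~\ref{j.2}, its polynomial $\Delta$ is a constant multiple of $\prod N_j^{2n_j/r_j}$.
If $r_j \mid n_j$ for all $j$, this is a square.
The converse follows by restricting to the span of the vectors $e_i$ of all factors, where $\Delta$ is a monomial with exponents $2n_j/r_j$.
So the divisibility condition in~\ref{semi.1} says that $\Delta$ is the square of a polynomial.

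``\ref{semi.2} $\Rightarrow$ \ref{semi.1}'':
If $\psi$ is semispecial, then $\psi^2$ is a slope zero tensor with $m = 2$.
As above, $(\Xr, \KE)$ is modelled on a domain of tube type that uniformizes $X$.
By Proposition~\ref{symmetric}, $\psi_x^4$ is proportional to $\Delta^2$.
So $\Delta$ is proportional to $\psi_x^2$ and is a square.

``\ref{semi.1} $\Rightarrow$ \ref{semi.2}'':
Take the tensor $\Delta$ on $\Xr$ from the previous proof.
It has exactly two square roots in each fibre of $\Sym^n(\Omega^1)(-K)$, and parallel transport takes square roots to square roots.
So they form an \'etale double cover of $\Xr$, which is algebraic because $\Delta$ is.
They span a line subbundle $\eta^{-1} \subset \Sym^n(\Omega^1)(-K)$ whose square is trivialized by $\Delta$.
Extend $\eta$ to a reflexive sheaf on $X$.
The inclusion of $\eta^{-1}$ is then a semispecial tensor.
\end{proof}

\section{Proof of Theorem~\ref{main mok}}

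The \emph{vertex} of an algebraic cone $C$ in a vector space is the linear subspace $\{t \mid C + t = C\}$.

\begin{dfn} \label{def mok}
Let $\sigma$ be a holomorphic endomorphism of $\cT \otimes \Omega^1$ on $\Xr$.
For $x \in \Xr$ and $T = T_xX$, its \emph{first Mok characteristic cone} is the closed algebraic cone
\[ \CS = \{ t \in T \mid \sigma_x(t \otimes \alpha) = 0 \text{ for some } 0 \ne \alpha \in T^* \}. \]
We call $\sigma$ a \emph{Mok tensor} if for some $x$ there is a splitting $T = T_1 \oplus \dots \oplus T_s$ such that the irreducible components of $\CS$ are
\[ T_1 \times \dots \times C_j \times \dots \times T_s, \qquad j = 1, \dots, s, \]
where for each $j$ one of the following holds:
\begin{enumerate}
\item\label{m.1} $\dim T_j = 1$ and $C_j = \{0\}$.
\item\label{m.2} The cone $C_j$ spans $T_j$ and has vertex $\{0\}$.
\end{enumerate}
\end{dfn}

\begin{rem} \label{compare}
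In~\cite{CD14, GP25b} one assumes $\CS \ne T$, and in place of~\ref{m.2} that $C_j$ spans $T_j$ and $\mathbb P(C_j)$ is smooth.
This implies~\ref{m.2}.
Indeed, if the vertex contained some $t \ne 0$, then $C_j$ would be smooth at $t$, hence at $0$.
It would then be linear, and so equal to $T_j$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main mok}]
The Lie algebra $\mathfrak{su}(p,1)$ belongs to the $p$-dimensional ball.
So by Proposition~\ref{unif}, each of~\ref{mok.1} and~\ref{mok.2} says that $\Xr$ has a metric modelled on a domain without ball factors of dimension $\ge 2$.
We show that this is equivalent to~\ref{mok.3}.

Let $\sigma$ be a Mok tensor.
It is parallel by Theorem~\ref{bochner}, so the restricted holonomy group $H^\circ$ of $\KE$ at $x$ preserves $\CS$.
Being connected, $H^\circ$ preserves each component of $\CS$, and hence its vertex $\bigoplus_{i \ne j} T_i$.
Taking intersections, we see that it preserves each $T_j$ and each $C_j$.

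Einstein metrics are real analytic, so small balls around $x$ also have holonomy $H^\circ$.
By the local de Rham theorem~\cite[10.38, 10.41]{Bes87}, the metric is a product near $x$, with $T = \bigoplus V_a$ and $H^\circ = \prod H_a$.
Here $H_a$ acts irreducibly on $V_a$ and trivially on the other summands.
There is no flat factor, because $\Ric < 0$.
The $V_a$ are pairwise non-isomorphic representations, so each of them lies in some $T_j$.

Suppose that $\dim V_a \ge 2$ and that $H_a$ is transitive on the unit sphere of $V_a$.
Write $T_j = V_a \oplus V'$, with $V'$ a sum of other $V_b$.
The cone $C_j$ is irreducible and spans $T_j$, so its points $(v, v')$ with $v \ne 0$ are dense in it.
For such a point, $C_j$ contains $H_a v \times \{v'\}$.
It then contains $V_a \times \{v'\}$, because spheres are Zariski dense.
So $V_a$ lies in the vertex of $C_j$, contradicting~\ref{m.2}.

Thus every factor of dimension $\ge 2$ has irreducible holonomy that is not transitive on the sphere.
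By the Berger--Simons theorem~\cite[10.90]{Bes87}, such a factor is locally symmetric of rank $\ge 2$.
The one-dimensional factors are Einstein, hence modelled on the disc.
So $\nabla R = 0$ near $x$, and everywhere by analyticity.
The model has no ball factor of dimension $\ge 2$.

Conversely, let $\Xr$ be modelled on such a domain, and split $T = \bigoplus T_j$ according to its irreducible factors.
As in~\cite{KO81, CD14}, take for $\sigma$ the curvature operator
\[ \sigma \big( t \otimes \la \cdot, w \ra \big) = L(t, w) \in \End(T) = T \otimes T^*. \]
It is parallel, hence holomorphic.
Since $L(t, w) = \bigoplus L(t_j, w_j)$, the cone $\CS$ is the union of the sets $T_1 \times \dots \times C_j \times \dots \times T_s$, where
\[ C_j = \{ t \in T_j \mid L(t, w) = 0 \text{ for some } 0 \ne w \in T_j \}. \]
Fix $j$, and write $t \in T_j$ as $k \sum \lambda_i e_i$ according to~\ref{j.1}.
If $\lambda_r = 0$, then $L(t, ke_r) = 0$ and $t \in C_j$.
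If $\lambda_r > 0$, then $L(t, t)$ is invertible.
In that case $L(t, w) = 0$ gives $L(t, t)w = L(w, t)t = 0$ by~\eqref{sym}, so $w = 0$.
Consequently
\[ C_j = K \cdot (\C e_1 + \dots + \C e_{r-1}) \ne T_j. \]
This set is irreducible, as it is the image of a connected manifold under a real analytic map.
So the sets above are the components of $\CS$.
If $r = 1$, the factor is a ball, hence the disc, and~\ref{m.1} holds.
If $r \ge 2$, the span and the vertex of $C_j$ are $K$-invariant subspaces, the first nonzero and the second proper.
Since $K$ acts irreducibly, \ref{m.2} holds.
\end{proof}

For $r = 2$, the variety $\mathbb P(C_j)$ just found is a single $K$-orbit, hence smooth.
In higher rank, smoothness can fail for every choice of $\sigma$.

\begin{exm} \label{counterexample}
Let $X$ be a smooth compact quotient of $\mathrm{SU}(3,3)/\mathrm S(\mathrm U(3) \times \mathrm U(3))$.
Such quotients exist by~\cite{Bor63}.
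We claim that no $\sigma$ on $X$ satisfies the condition of Remark~\ref{compare}.

Here $T = A \otimes B$ with $\dim A = \dim B = 3$.
Any $\sigma$ is parallel, so $\ker \sigma_x$ and $\CS$ are invariant under the complexified holonomy group, and thus under $\mathrm{GL}(A) \times \mathrm{GL}(B)$.
Hence $\CS$ is the irreducible cone of matrices of rank $\le k$, for some $k$, and $s = 1$.
The determinantal cubic in $\mathbb P^8$ is singular, so the condition forces $k = 1$.
Then $\ker \sigma_x$ contains an element of rank one of
\[ T \otimes T^* = \End(A \otimes B) = \C \oplus \mathfrak{sl}(A) \oplus \mathfrak{sl}(B) \oplus \big( \mathfrak{sl}(A) \otimes \mathfrak{sl}(B) \big). \]
The four summands are irreducible and pairwise non-isomorphic.
The first three consist of operators $a \otimes 1 + 1 \otimes b$, and such an operator has rank at least $3$ unless it is zero.
(If $a$ is scalar, the rank is a multiple of $3$. Otherwise, in a suitable basis of $A$, some off-diagonal $3 \times 3$ block is invertible.)
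So $\ker \sigma_x$ contains the last summand.
For bases $(a_i)$ of $A$ and $(b_i)$ of $B$, this summand contains
\[ (a_1 \otimes b_1 + a_2 \otimes b_2) \otimes (a_3^* \otimes b_3^*). \]
Thus $k \ge 2$, a contradiction.
\end{exm}

\section{Compactness of the holonomy group} \label{sec hol}

\begin{proof}[Proof of Theorem~\ref{main hol}]
Let $H \subset \mathrm U(V)$ be the holonomy group and $\frh$ the Lie algebra of $H^\circ$.
All $L(u, w)$ lie in $\frh_\C$.
For an orthonormal basis $(b_i)$ of $V$, the identities~\eqref{sym} give $\sum L(z, b_i)b_i = z$.
If $A \in \mathfrak u(V)$ commutes with $\frh$, it follows that
\[ Az = \sum L(z, b_i)Ab_i = \sum L(Ab_i, b_i)z. \]
So $A \in \frh_\C \cap \mathfrak u(V) = \frh$.

The normalizer $N$ of $\frh$ in $\mathrm U(V)$ is compact.
In its Lie algebra, the orthogonal complement of the ideal $\frh$ commutes with $\frh$, so it vanishes by what we have just shown.
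Hence $H^\circ$ is the identity component of $N$.
As $H^\circ \subset H \subset N$, the group $H$ is compact and $H/H^\circ$ is finite.

The kernel of $\pi_1(\Xr) \to H/H^\circ$ defines a finite quasi-\'etale Galois cover $Y \to X$.
By uniqueness, the K\"ahler--Einstein metric of $Y$ is the pullback of $\KE$.
Over $\Xr$ its holonomy is $H^\circ$.
Every loop in $\Yr$ is a $C^1$-limit of loops lying over $\Xr$, and $H^\circ$ is closed.
So the holonomy of $\Yr$ is $H^\circ$ too.
\end{proof}

\end{document}
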